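\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\pc}[1]{\langle #1\rangle}
\newcommand{\Rhat}{\widehat R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{\textbf{Bergman's centralizer theorem for chordal\\ partially commutative algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Bergman's centralizer theorem holds, over every field, in the
free partially commutative algebra of a chordal graph. The centralizer of an
element is either the subalgebra generated by some of the letters, or a
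polynomial ring in one variable over such a subalgebra. These algebras
include all coproducts of polynomial rings, and in particular the coproduct
$k\pc X*k[Y]$, whose centralizers were recently shown to be commutative by Snoj.

\medskip\noindent
\textbf{Keywords:} centralizer, partially commutative algebra, trace monoid,
chordal graph, coproduct, integral closure.

\noindent\textbf{MSC:} 16S10; 16U70, 20M25.
\end{abstract}

\section{Introduction}

A classical theorem of Bergman~\cite{Be} says that the centralizer of a
non-scalar element of a free associative algebra over a field~$k$ is a
polynomial ring~$k[h]$. There are two natural ways to move away from the free
algebra. One may invert the generators: Miasnikov~\cite{Mi} showed that
centralizers of non-scalar elements in free group algebras are coordinate rings of nonsingular
curves, and Myasnikov and Miasnikov~\cite{MM} have determined these curves. Or
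one may let some of the generators commute, and here much less is known. For
the coproduct $k\pc X*k[Y]$ of a free algebra and a polynomial ring,
Snoj~\cite{Sn} proved that the centralizer of an element $f\notin k[Y]$ is
commutative and finite over~$k[f]$. This leaves open, already in this first
case, whether the centralizer is a polynomial ring.

We show that it is, and we do so for the free partially commutative algebra of
any \emph{chordal} commutation graph. The centralizer of~$f$ in such an
algebra is generated by the letters which commute with every letter of~$f$,
together with at most one further element, which is a polynomial variable over
them (Theorem~\ref{T:main}). Thus the centralizer is again the free partially
commutative algebra of a chordal graph.

Chordal graphs include disjoint unions of complete graphs, whose algebras are
the coproducts of polynomial rings. They also include trees and interval
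graphs, whose algebras in general are not coproducts. By a theorem of
Droms~\cite{Dr} they are exactly the graphs whose right-angled Artin groups
are coherent.

The difficulty is to show that centralizers are integrally closed. Bergman's
proof of this, like the work on free group algebras, uses the fact that two
elements with a non-zero common right multiple generate a principal right
ideal. That fact fails as soon as two letters commute. Our substitute is a long
division, each step of which is justified by computing the trace of a matrix.
This argument needs chordality, and we do not settle the question for
arbitrary graphs.

There are two further sections. In Section~\ref{S:curve} we show, for any
graph, that the centralizer of a non-split element is governed by a possibly
singular rational curve. In Section~\ref{S:chordal} we prove that for chordal
graphs this curve has no singularities.

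\section{The centralizer of a non-split element is a rational curve}
\label{S:curve}

Let $\Gamma$ be a finite simple graph, whose vertices we call \emph{letters}.
The monoid $M(\Gamma)$ is generated by the letters, with one relation $ab=ba$
for each pair of \emph{adjacent} letters. Its elements are called
\emph{monomials}. The \emph{free partially commutative algebra}
$R=k\pc\Gamma$ is the algebra of this monoid over a field~$k$, and $\Rhat$ is
the algebra of all formal series in the monomials. Two distinct letters which
are not adjacent are called \emph{dependent}. We identify a set~$\Delta$ of
letters with the full subgraph it spans, so that $k\pc\Delta\subset R$. The
centralizer of $f$ in~$R$ is written~$C(f)$.

The monoids $M(\Gamma)$ go back to Cartier and Foata~\cite{CF}. Commuting
elements were described by Duboc~\cite{Du} in the monoid, by
Servatius~\cite{Ser} in the corresponding group, and by Poroshenko~\cite{Po}
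in the corresponding Lie algebra. For free associative algebras, besides
Bergman's proof, there is an approach through generic matrices due to
Belov-Kanel, Razavinia and Zhang~\cite{BRZ}, and a combinatorial approach due
to Sela~\cite{Sela}. Matrices and approximation by leading terms will both
play a part in Section~\ref{S:chordal}.

It is useful to have the three steps of Bergman's proof in mind. One shows that
$C(f)$ is commutative and finite over $k[f]$, that it embeds in~$k[x]$, and
that it is integrally closed. In this section we carry out the first two steps
for an arbitrary graph.

\subsection{Tapes and homogeneous elements}

A \emph{tape} is a set consisting of one letter, or of two dependent letters.
For a tape~$i$ and a monomial~$x$, let $\pi_i(x)$ be the word obtained
from~$x$ by erasing the letters outside~$i$. We need two classical facts, the
projection lemma and Levi's lemma.

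\begin{lemma}[\cite{CP}]\label{L:classical}
{\rm(i)} A monomial $x$ is determined by the words $\pi_i(x)$.

{\rm(ii)} If $xy=x'y'$ in $M(\Gamma)$, then there are monomials $l,s,s',r$ with
$$x=ls,\qquad y=s'r,\qquad x'=ls',\qquad y'=sr,$$
such that every letter of $s$ is adjacent to every letter of~$s'$.
\end{lemma}

The algebra $R$ is graded by the multidegree $\deg\in\mathbb N^\Gamma$, and
\emph{homogeneous} will always refer to this grading. We write $R_\alpha$ for
the component of multidegree~$\alpha$, and $\deg_a$ for the degree in the
letter~$a$. By Lemma~\ref{L:classical}(i), a monomial has at most one
factorization into two monomials of prescribed multidegrees. Hence
\begin{equation}\label{E:inj}
\text{the multiplication } R_\alpha\otimes R_\beta\to R_{\alpha+\beta}
\text{ is injective.}
\end{equation}
In particular $R$ and $\Rhat$ are domains.

A \emph{weight} is a linear form $\omega$ on $\mathbb R^\Gamma$. It is
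\emph{generic} if it is injective on~$\mathbb Q^\Gamma$. For $u\ne0$ in $R$,
let $\omega(u)$ be the largest weight of the multidegree of a monomial of~$u$,
and let the \emph{initial form} $u_\omega$ be the sum of the terms of that
weight. We have $(uv)_\omega=u_\omega v_\omega$, and $u_\omega$ is homogeneous
if $\omega$ is generic.

The next lemma puts into lowest terms a homogeneous fraction $VF^{-1}$ which
can also be written as $F^{-1}V'$.

\begin{lemma}\label{L:fraction}
Let $F,V,V'$ be non-zero homogeneous elements with $FV=V'F$. Then there are
homogeneous elements $e,w,G$ with
$$F=eG,\qquad V=wG,$$
such that every letter of $e$ is adjacent to every letter of~$w$. In
particular, $\deg w$ and $\deg e$ are the positive and negative parts of the
vector $\deg V-\deg F$.
\end{lemma}

\begin{proof}
Let $\delta^+$ and $\delta^-$ be these positive and negative parts, and put
$\gamma=\deg F-\delta^-$. No cancellation occurs in a product of homogeneous
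elements. So every product $xy$ of a monomial of~$F$ and a monomial of~$V$ is
a product $x'y'$ of a monomial of~$V'$ and a monomial of~$F$, and conversely.
Apply Lemma~\ref{L:classical}(ii) to $xy=x'y'$. The monomials $s$ and $s'$ have
no common letter, and $\deg s'-\deg s=\deg V-\deg F$. Therefore $l,s,s',r$ have
multidegrees $\gamma,\delta^-,\delta^+,\gamma$, and the letters occurring in
$\delta^-$ are adjacent to those occurring in~$\delta^+$.

By \eqref{E:inj}, the element $FV$ comes from a unique tensor in
$R_\gamma\otimes R_{\delta^-}\otimes R_{\delta^+}\otimes R_\gamma$. The
factorization $FV$ shows that this tensor has rank one for the grouping
$(12)(34)$ of the factors. The factorization $V'F$ shows the same for the
grouping $(13)(24)$. So it is a pure tensor $G'\otimes e\otimes w\otimes G$.
Then $V$ is proportional to $wG$ and $F$ to $eG$, and we rescale $w$ and~$e$.
\end{proof}

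\subsection{Non-split elements have commutative centralizers}

\begin{defn}
For $f\in R$, let $\Delta(f)$ be the set of letters occurring in~$f$. A
non-empty set of letters is \emph{non-split} if any two of its letters are
joined, within the set, by a chain in which consecutive letters are dependent.
We call $f$ non-split if $\Delta(f)$ is. (The term is taken from~\cite{CGW}.)
\end{defn}

We first dispose of the letters which do not occur in~$f$.

\begin{lemma}\label{L:support}
Let $\Delta=\Delta(f)$, and let $\Delta^\perp$ be the set of letters outside
$\Delta$ which are adjacent to every letter of~$\Delta$. Then
$C(f)=\bigl(C(f)\cap k\pc\Delta\bigr)\otimes k\pc{\Delta^\perp}$.
\end{lemma}

\begin{proof}
Since $k\pc{\Delta\cup\Delta^\perp}=k\pc\Delta\otimes k\pc{\Delta^\perp}$, it
suffices to show that $C(f)$ lies in this subalgebra. Suppose that $c\in C(f)$
involves a letter $b\notin\Delta$ which is dependent on some $a\in\Delta$.
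Choose a generic weight with $\omega(b)\gg\omega(a)\gg|\omega(a')|$ for all
other letters~$a'$. Then every monomial of $c_\omega$ contains~$b$, and every
monomial of $f_\omega$ contains $a$ but not~$b$. Let $m$ be the least number of
letters $a$ preceding the first $b$ in a monomial of~$c_\omega$. The
corresponding minimum is $m$ for $c_\omega f_\omega$, and is larger than $m$
for $f_\omega c_\omega$. This contradicts $cf=fc$.
\end{proof}

An initial form of a non-split element may be a single letter, and so have a
large centralizer. We therefore have to compare the initial forms for
different weights.

\begin{lemma}\label{L:compare}
Let $c\neq0$ commute with $f$, and let $a\in\Delta(f)$. Let $\omega,\omega'$ be
weights which agree on the letters adjacent to~$a$. Suppose that $f_\omega$ and
$c_\omega$ are homogeneous, and that $\deg_af_\omega=\deg_af$. If
$\omega(f)=\omega'(f)$, then $\omega(c)=\omega'(c)$.
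\end{lemma}

\begin{proof}
Let $L$ be the set of letters adjacent to~$a$, and let $\Gamma^\sharp$ consist
of two copies of $\Gamma$ glued along~$L$. Denote the two embeddings
$R\to k\pc{\Gamma^\sharp}$ by $u\mapsto u$ and $u\mapsto\bar u$. Let $\Omega$
be the weight which is $\omega$ on the first copy and $\omega'$ on the second.

We use a variant of the Fox derivative. For a monomial~$x$, put
$\partial x=\sum y\bar z$, with one term for each occurrence $x=yaz$ of the
letter~$a$, and extend linearly. This is well defined because $\bar b=b$ for
$b\in L$. If $y\bar z=y_1\bar z_1$, then the monomials $s,s'$ given by
Lemma~\ref{L:classical}(ii) involve only letters of~$L$, so that $yaz=y_1az_1$
and $\deg_ay=\deg_ay_1$. Hence no terms cancel in~$\partial f$, and
$\partial f\ne0$. From $\partial(uv)=u\,\partial v+(\partial u)\bar v$ and
$fc=cf$ we obtain
\begin{equation}\label{E:fox}
f\,\partial c-(\partial c)\bar f\;=\;c\,\partial f-(\partial f)\bar c .
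\end{equation}

Define the \emph{spread} of a non-zero element of $k\pc{\Gamma^\sharp}$ as the
difference between the largest and the smallest number of unbarred letters~$a$
in its monomials. Put $n=\deg_af\ge1$, and suppose that
$\omega(c)\ne\omega'(c)$. Then the $\Omega$-initial form of the right side of
\eqref{E:fox} is $c_\omega(\partial f)_\Omega$ or
$-(\partial f)_\Omega\,\overline{c_{\omega'}}$. It is non-zero, and its spread
is at most $n-1$.

In particular $\partial c\ne0$. Put $D=(\partial c)_\Omega$, and consider
$f_\omega D-D\,\overline{f_{\omega'}}$. Its two summands have the same weight.
The terms with most letters $a$ in the first summand survive, and so do those
with fewest letters $a$ in the second. So this element is the initial form of
the left side of~\eqref{E:fox}, and its spread is at least~$n$. This is a
contradiction.
\end{proof}

\begin{prop}\label{P:comm}
If $f$ is non-split and $\Delta(f)=\Gamma$, then $C(f)$ is commutative and is a
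finitely generated $k[f]$-module.
\end{prop}

\begin{proof}
Fix a generic weight~$\theta$. For a letter $a$ and $u\ne0$, let $\ell_a(u)$ be
the initial form of $u$ for the weight $\theta+N\deg_a$ with $N$ large. It is
homogeneous, and we call its multidegree~$\mu_a(u)$. We claim that for every
non-zero $c\in C(f)$ there is a number $\rho(c)$ such that
\begin{equation}\label{E:prop}
\mu_a(c)=\rho(c)\,\mu_a(f)\qquad\text{for all letters }a .
\end{equation}
Let $a,b$ be dependent letters. Given $N$, define $N'$ by
$$\theta(\mu_a(f))+N\deg_af=\theta(\mu_b(f))+N'\deg_bf .$$
For all large $N$, Lemma~\ref{L:compare} applies to $\omega=\theta+N\deg_a$ and
$\omega'=\theta+N'\deg_b$, and gives the same equation with $c$ in place
of~$f$. Comparing the coefficients of~$N$, we find that $\deg_ac/\deg_af$ and
$\deg_bc/\deg_bf$ are the same rational number~$\rho$. Subtracting $\rho$ times
the first equation from the second, and using that $\theta$ is generic, we get
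$$\mu_a(c)-\rho\,\mu_a(f)=\mu_b(c)-\rho\,\mu_b(f).$$
As $\Gamma$ is non-split, neither $\rho$ nor this vector depends on the letter.
Its $a$-coordinate vanishes for every~$a$, by the definition of~$\rho$. This
proves~\eqref{E:prop}.

Now fix $a$, and let $c_1,c_2\in C(f)$ be non-zero with $\deg_ac_1=\deg_ac_2$,
that is, $\rho(c_1)=\rho(c_2)$. Choose an integer $m\ge\rho(c_1)$, and apply
Lemma~\ref{L:fraction} to $F=\ell_a(f)^m$ and $V=V'=\ell_a(c_j)$. By
\eqref{E:prop} the factor $w$ is a scalar, so $F=e_j\,\ell_a(c_j)$ with $e_j$
homogeneous. By \eqref{E:inj} it follows that
$\ell_a(c_1)=\lambda\,\ell_a(c_2)$ for some $\lambda\in k$. Applying
\eqref{E:prop} once more, we see that $c_1-\lambda c_2$ is zero or has smaller
degree in $a$ than~$c_1$.

So the graded pieces of $C(f)$ for the filtration by $\deg_a$ have dimension at
most one. An algebra with an additive, non-negative degree function having
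this property is commutative~\cite[Proposition~2.1]{Be}. To generate $C(f)$
over~$k[f]$, take an element of least degree in each class of degrees modulo
$\deg_af$ that occurs.
\end{proof}

\subsection{Embedding the centralizer in a polynomial ring}

For the second step we apply Bergman's argument with infinite words to one tape
after another.

\begin{prop}\label{P:curve}
Let $k$ be algebraically closed, and let $f$ be non-split with
$\Delta(f)=\Gamma$. Then the integral closure of $C(f)$ in its field of
fractions is a polynomial ring~$k[t]$, and $C(f)$ contains $p(t)k[t]$ for some
monic non-constant polynomial~$p$.
\end{prop}

\begin{proof}
Let $i$ be a tape, $S$ any $k$-algebra, and $B\subset k\pc i\otimes S$ a
finitely generated subalgebra not contained in~$S$. Order the infinite words on
$i$ lexicographically. For non-empty words $u,v$, the word $(uv)^\infty$ lies
between $u^\infty$ and~$v^\infty$, and strictly so unless these are
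equal~\cite{Be}. Let $\zeta$ be the largest word $u^\infty$, as $u$ ranges over
the non-empty words occurring in a finite set of generators of~$B$. The empty
word and the words with $u^\infty\le\zeta$ form a monoid. Send $u$ to $0$ if
$u^\infty<\zeta$, and send the other words $u$ of this monoid to~$x^{|u|}$.
This map is multiplicative, so it induces a homomorphism $B\to k[x]\otimes S$.
Its image is not contained in~$S$, because distinct words with $u^\infty=\zeta$
have distinct lengths.

By Lemma~\ref{L:classical}(i), the algebra $R$ embeds in $\bigotimes_ik\pc i$.
Starting from $C(f)$, apply the construction to each tape in turn, skipping a
tape if the current algebra does not involve it. We arrive at a homomorphism
from $C(f)$ to a commutative polynomial ring, with image larger than~$k$.
Restricting to a suitable line gives such a homomorphism $C(f)\to k[x]$. It is
injective, since $C(f)$ is a finitely generated domain of dimension one by
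Proposition~\ref{P:comm}.

The integral closure of $C(f)$ then lies in $k[x]$ as well. By a theorem of
Cohn~\cite{Co}, every integrally closed subalgebra of $k[x]$ other than $k$ is
a polynomial ring~$k[t]$. Finally $k[t]$ is a finite $C(f)$-module with the
same field of fractions, so $C(f)$ contains a non-zero ideal of~$k[t]$.
\end{proof}

\section{Centralizers in chordal algebras}\label{S:chordal}

The element $t$ of Proposition~\ref{P:curve} is so far only a formal quotient
of two elements of~$R$. We now show that for chordal graphs it belongs to~$R$.

\subsection{A class of partially commutative algebras}

A graph is \emph{chordal} if no full subgraph is a cycle of length four or
more. A \emph{clique} is a possibly empty set of pairwise adjacent letters, and
a letter is \emph{simplicial} if its neighbours form a clique. Full subgraphs of
chordal graphs are chordal, and every non-empty chordal graph has a simplicial
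letter~\cite{Di}. Here is our main result.

\begin{thm}\label{T:main}
Let $k$ be any field, $\Gamma$ any graph, and $f\in k\pc\Gamma$ an element such
that $\Delta(f)$ is chordal. Let $\Lambda$ be the set of letters which commute
with every letter of~$\Delta(f)$. If $\Delta(f)$ is a clique, then
$C(f)=k\pc\Lambda$. Otherwise there is a non-scalar $h\in k\pc{\Delta(f)}$ such
that
$$C(f)=k[h]\otimes k\pc\Lambda .$$
\end{thm}

Every element involves finitely many letters, so the theorem for finite graphs
implies it for infinite ones. The following consequences are immediate.

\begin{cor}
{\rm(i)} If $\Gamma$ is chordal, then the centralizer of every element of
$k\pc\Gamma$ is isomorphic to $k\pc{\Gamma'}$ for some chordal graph~$\Gamma'$.

{\rm(ii)} In a coproduct $k[Y_1]*\dots*k[Y_r]$ of polynomial rings, the
centralizer of an element lying in none of the factors is a polynomial ring in
one variable. The same holds for every element of $k\pc X*k[Y]$ outside~$k[Y]$.
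\end{cor}

We shall deduce Theorem~\ref{T:main} from a divisibility statement. Its
hypothesis is the equation $p(g/f)=f$ with the denominators cleared.

\begin{thm}\label{T:divide}
Let $\Gamma$ be chordal, and let $p=\sum_{j=0}^dp_jx^j\in k[x]$ be monic of
degree $d\ge1$. Let $f\ne0$ and $g$ be commuting elements of $R=k\pc\Gamma$ with
\begin{equation}\label{E:integral}
\sum_{j=0}^dp_j\,g^jf^{\,d-j}=f^{\,d+1}.
\end{equation}
Then $g=tf$ for some $t\in R$.
\end{thm}

Note that if $g=tf$ with $t$ in any domain containing~$R$, then $t$ commutes
with everything that commutes with $f$ and~$g$, and $p(t)=f$.

\begin{exam}
Theorem~\ref{T:divide} does not follow formally from the existence of
multiplicative leading terms. Consider the skew polynomial ring generated by
commuting variables $y_0,y_1,\dots$ and a variable $z$ with $zy_j=y_{j+1}z$.
The monomials $f=y_0y_3z^2$ and $g=y_0y_2y_4z^3$ commute and satisfy $g^2=f^3$,
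since they are the square and the cube of $y_0y_1^{-1}y_2z$. This quotient does
not lie in the ring. Likewise, centralizers in the Weyl algebra need not be
polynomial rings~\cite{Dix}.
\end{exam}

\noindent\textbf{Central letters.} Let $\Gamma$ be chordal, let $Z$ be the set
of letters adjacent to all other letters, and put $\Gamma_0=\Gamma\setminus Z$.
Then $\Gamma_0$ is empty or non-split. Indeed, otherwise it would contain two
dependent pairs commuting with each other, and these span a $4$-cycle. We have
$$k\pc\Gamma=k[Z]\otimes k\pc{\Gamma_0}\subset K\pc{\Gamma_0},
\qquad K=k(Z).$$
For an irreducible $q\in k[Z]$ and $u\in K\pc{\Gamma_0}$, let $v_q(u)$ be the
least $q$-adic valuation of a coefficient of~$u$. Then
$v_q(uu')=v_q(u)+v_q(u')$, because the algebra of $\Gamma_0$ over the residue
field is a domain. Moreover $u\in k\pc\Gamma$ if and only if $v_q(u)\ge0$ for
all~$q$.

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Theorem~\ref{T:divide}]
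By Lemma~\ref{L:support} we may suppose that $\Gamma=\Delta(f)$, so that
$\Lambda=Z$. There is nothing to prove if $\Gamma$ is a clique. Otherwise $f$ is
a non-split element of $K\pc{\Gamma_0}$ involving all letters of~$\Gamma_0$. Let
$C_K$ be its centralizer in this algebra, and let $\bar K$ be an algebraic
closure of~$K$. The centralizer of $f$ in $\bar K\pc{\Gamma_0}$ is
$\bar C=\bar K\otimes_KC_K$.

Proposition~\ref{P:curve} gives
$p(t)\bar K[t]\subset\bar C\subset\bar K[t]$. By Theorem~\ref{T:divide},
applied to the pair $p(t)$, $tp(t)$, there is $\tau\in\bar K\pc{\Gamma_0}$ with
$tp(t)=\tau p(t)$. This element commutes with~$f$. So $\tau\in\bar C$ and
$\tau=t$, whence $\bar C=\bar K[t]$.

Fix a letter $a\in\Gamma_0$. The elements of $\bar C$ whose degree in $a$ is at
most $\deg_at$ form the space $\bar K+\bar Kt$. This space is defined by linear
equations over~$K$, so it contains a non-scalar element $h$ of~$C_K$. Then
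$\bar C=\bar K[h]$, and $C_K=K[h]$.

Normalize $h$ so that its constant term is zero and its coefficients are
coprime elements of~$k[Z]$. Modulo any irreducible $q$, the element $h$ is
non-zero and has no constant term, so its powers remain linearly independent.
Hence $v_q(\sum\gamma_jh^j)=\min_jv_q(\gamma_j)$ for $\gamma_j\in K$. We
conclude that $C(f)=K[h]\cap k\pc\Gamma=k[h]\otimes k[Z]$.
\end{proof}

\subsection{Traces and representations}

We intend to prove Theorem~\ref{T:divide} by long division of $g$ by~$f$. The
danger is that the initial form of some remainder is not a multiple of the
initial form of~$f$. The next lemma shows how a trace can exclude this. A
\emph{representation} is a homomorphism $X\colon R\to M_N(k)$, and a
\emph{character} is a representation with $N=1$.

\begin{lemma}\label{L:trace}
Let $f,g$ be as in Theorem~\ref{T:divide}, and let $\omega$ be a generic weight.
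Let $P\in R$ be such that $v=g-Pf\ne0$, and put $F=f_\omega$ and $V=v_\omega$.
Suppose that for some representation~$X$ the matrix $X(F)$ is invertible and
$\tr\bigl(X(V)X(F)^{-1}\bigr)\ne0$. Then $\deg V-\deg F$ has no negative
coordinate.
\end{lemma}

\begin{proof}
Take one commuting variable $z_b$ for each letter, and define
$X_z\colon R\to M_N(k[z])$ by $X_z(b)=z_bX(b)$. The polynomials $\det X_z(f)$
and $\tr\bigl(X_z(v)\adj X_z(f)\bigr)$ have the non-zero $\omega$-initial terms
$$\det X(F)\;z^{N\deg F}\qquad\text{and}\qquad
\tr\bigl(X(V)\adj X(F)\bigr)\,z^{\deg V+(N-1)\deg F}.$$
It is therefore enough to show that the first polynomial divides the second.

Their quotient is $\tr T-\tr X_z(P)$, where $T=X_z(g)X_z(f)^{-1}$. By
\eqref{E:integral} we have $p(T)=X_z(f)$. The eigenvalues of $X_z(f)$ are
integral over~$k[z]$, and $p$ is monic, so the eigenvalues of $T$ are integral
too. Thus $\tr T\in k(z)$ is integral over~$k[z]$, and is a polynomial.
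\end{proof}

By Lemma~\ref{L:fraction}, the trace in question has the form
$\tr\bigl(X(w)X(e)^{-1}\bigr)$. To see that it does not vanish identically, we
shall degenerate $X$ until the kernel of $X(e)$ is a one-dimensional direct
summand of the representation.

\begin{prop}\label{P:rep}
Let $k$ be algebraically closed, $\Gamma$ chordal, and $a$ a simplicial letter.
Let $F=eG$ with $e,G$ non-zero and homogeneous, and let $w$ be a monomial not
containing~$a$. Suppose that every character which vanishes on $a$ also
vanishes on~$e$. Then there is a representation $X$ such that $X(F)$ is
invertible and $\tr\bigl(X(w)X(e)^{-1}\bigr)\ne0$.
\end{prop}

\begin{proof}
Let $E$ be the set of tapes, and $E(b)$ the set of tapes containing the
letter~$b$. Adjacent letters have disjoint sets~$E(b)$. Fix $n\ge1$ at least as
large as the total degree of~$F$. In Step~1 we shall choose, for every letter,
a function $\lambda_b\colon\{0,\dots,n\}^{E(b)}\to k\setminus\{0\}$.

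Let $Q$ be a finite multiset of points of $\{0,\dots,n\}^E$. Denote by $D_b$ the
diagonal operator on $k^Q$ whose entry at the point $y$ is
$\lambda_b(y|_{E(b)})$. We say that a representation $X$ on $k^Q$ has
\emph{type~$Q$} if, for every clique $L$ not containing~$a$, there is an
invertible matrix $U$ with $X(b)=UD_bU^{-1}$ for all $b\in L$. A direct sum of
representations has the type given by the disjoint union of the multisets.

For $J\subset E$, let $Q_J=\prod_{i\in E}B_i$, where $B_i=\{0,\dots,n\}$ if
$i\in J$ and $B_i=\{1,\dots,n\}$ otherwise.

\medskip\noindent
\emph{Step 1: for suitable $\lambda_b$, there is for every $J$ a representation
of type $Q_J$ in which $F$ is invertible.}

We use tensor models of the kind found in~\cite{CC}. On
$k^{Q_J}=\bigotimes_ik^{B_i}$, let each letter $b$ act by an arbitrary operator
on the factors in~$E(b)$, tensored with the identity on the other factors. Any
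such choice is a representation.

We first find one choice with $\det X(F)\ne0$. Let $X(b)$ be the tensor product,
over $i\in E(b)$, of weighted cyclic shifts of the bases of the
spaces~$k^{B_i}$, all weights being independent indeterminates. A monomial $x$
of $F$ shifts the $i$th coordinate of a basis vector by $|\pi_i(x)|$, which is
the same number for all monomials of~$F$. It also multiplies the vector by a
product of indeterminates. Since $|\pi_i(x)|\le|B_i|$, this product determines
every word $\pi_i(x)$, and hence~$x$. So $X(F)$ is a monomial matrix with
non-zero entries, and it stays invertible for suitable values of the
indeterminates in~$k$.

Diagonalizable operators are dense. Hence, for all $(\lambda_b)$ in a dense open
set, we can achieve $\det X(F)\neq0$ with $X(b)=U_bD_bU_b^{-1}$, where $U_b$
acts on the factors in~$E(b)$. This representation has type~$Q_J$: for a
clique~$L$, take $U=\prod_{b\in L}U_b$. We fix nowhere vanishing functions
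$\lambda_b$ which work for all~$J$.

\medskip\noindent
\emph{Step 2: the set of representations of a given type $Q$ is irreducible.}

Removing simplicial letters one at a time, beginning with~$a$, we can number the
letters $b_1,\dots,b_m=a$ so that the set $L_j$ of earlier neighbours of $b_j$
is a clique for every~$j$. Let $j'$ be the index of the last letter of~$L_j$,
with $j'=0$ if $L_j$ is empty. If $j'>0$, then
$L_j\subset L_{j'}\cup\{b_{j'}\}$. Let $A_j$ be the space of matrices commuting
with $D_b$ for all $b\in L_j$.

Choose invertible matrices $Y_j\in A_j$ for $j<m$, and any $Y_m\in A_m$. These
choices form an irreducible variety. Put $U_0=1$, and
$$U_j=U_{j'}Y_j,\quad X(b_j)=U_jD_{b_j}U_j^{-1}\quad(j<m),\qquad
X(a)=U_{m'}Y_mU_{m'}^{-1}.$$
By induction on $j<m$, the matrix $U_j$ conjugates $D_b$ to $X(b)$ for all
$b\in L_j\cup\{b_j\}$. Every clique avoiding $a$ lies in one of these sets, and
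$X(a)$ commutes with $X(b)$ for $b\in L_m$. So $X$ is a representation of
type~$Q$.

Conversely, let $X$ have type~$Q$. For each $j<m$ choose $U_j$ conjugating $D_b$
to $X(b)$ for all $b\in L_j\cup\{b_j\}$. Then $U_{j'}^{-1}U_j\in A_j$ and
$U_{m'}^{-1}X(a)U_{m'}\in A_m$, so $X$ arises from our construction.

\medskip\noindent
\emph{Step 3: conclusion.}

Let $Q^+$ and $Q^-$ be the disjoint unions of the sets $Q_J$ with
$|E\setminus J|$ even and odd, respectively. A point lies in $Q_J$ exactly when
$J$ contains the positions of its zero coordinates. By inclusion and exclusion,
$$Q^+=Q^-\sqcup\{(0,\dots,0)\}$$
as multisets. Taking direct sums in Step~1, we obtain representations $X^\pm$ of
type $Q^\pm$ in which $F$, and therefore~$e$, is invertible.

Consider the two polynomial functions $\det X(F)$ and
$\tr\bigl(X(w)\adj X(e)\bigr)$ on the representations of type~$Q^+$. The first
does not vanish at~$X^+$. For the second, let $\chi$ be the character with
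$\chi(a)=0$ and $\chi(b)=\lambda_b(0,\dots,0)$ for $b\ne a$. Then
$X=\chi\oplus X^-$ has type~$Q^+$. As $\chi(e)=0$, the adjugate of $X(e)$ is
$\det X^-(e)$ times the projection onto the first summand. Hence
$$\tr\bigl(X(w)\adj X(e)\bigr)=\chi(w)\det X^-(e)\ne0 .$$
By Step~2 there is a representation at which neither function vanishes.
\end{proof}

\subsection{The division of $g$ by $f$}

The long division will produce a series whose degree in one simplicial letter
is bounded. Our last lemma passes such a bound on from letter to letter.

\begin{lemma}\label{L:bounded}
Let $a,b$ be dependent letters, and let $t\in\Rhat$ satisfy $p(t)\in R$, where
$p$ is monic of degree $d\ge1$. Suppose that $t=t_0+\dots+t_n$, where every
monomial of the series $t_r$ contains $a$ exactly $r$ times, $n\ge1$ and
$t_n\ne0$. Then $t_1,\dots,t_n$ have bounded degree in~$b$.
\end{lemma}

\begin{proof}
We use descending induction. Let $1\le r\le n$, and suppose that
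$t_{r+1},\dots,t_n$ have bounded degree in~$b$. The part of $p(t)$ of degree
$(d-1)n+r$ in $a$ comes from $t^d$ alone. It is a sum of products
$t_{r_1}\cdots t_{r_d}$ with all $r_j\ge r$, and if one index equals $r$ then
the others equal~$n$. So the sum $S$ of those products which have a factor $t_r$
is of bounded degree in~$b$. It consists of $t_rt_n^{d-1}$ and, if $r<n$, of
products beginning with~$t_n$.

For a monomial $x$ containing $a$ at least $r$ times, let $\beta(x)$ be the
number of letters $b$ before the $r$th letter~$a$. Then $\beta(xy)=\beta(x)$ for
every monomial~$y$. The function $\beta$ is bounded on the monomials of~$S$, and
when $r<n$ also on those of the products beginning with~$t_n$. Hence it is
bounded on the monomials of~$t_rt_n^{d-1}$. The part of this series on which
$\beta=j$ is the corresponding part of~$t_r$, multiplied by~$t_n^{d-1}$. As
$\Rhat$ is a domain, $\beta$ is bounded on the monomials of~$t_r$.

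So these monomials have boundedly many letters $b$ before their last~$a$. By
symmetry they have boundedly many after their first~$a$. This accounts for all
letters~$b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:divide}]
We argue by induction on the number of letters, for all fields at once. The case
of the empty graph is trivial. Since $g=tf$ is a system of linear equations
for~$t$, we are free to extend the field.

\medskip\noindent
\emph{(1) Reductions.} A letter which occurs in $g$ also occurs in~$f$, as one
sees by comparing the degrees in that letter in~\eqref{E:integral}. So we may
suppose that $\Delta(f)=\Gamma$. If the set $Z$ of central letters is non-empty,
the induction hypothesis gives $t\in k(Z)\pc{\Gamma_0}$ with $g=tf$ and
$p(t)=f$. Were $v_q(t)<0$ for some~$q$, we would have
$v_q(f)=d\,v_q(t)<0$. Hence $t\in R$. We may therefore suppose that $Z$ is
empty, so that $\Gamma$ is non-split. Fix a simplicial letter~$a$.

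\medskip\noindent
\emph{(2) A generic translation.} For scalars $\mu=(\mu_b)_{b\ne a}$, let
$\sigma_\mu$ be the automorphism which fixes $a$ and sends each other letter $b$
to $b+\mu_b$. Take a tuple $\xi$ of indeterminates. Replace $k$ by an algebraic
closure of~$k(\xi)$, and $f,g$ by $\sigma_\xi f,\sigma_\xi g$. We still have
$\Delta(f)=\Gamma$. Choose a generic weight $\omega$ with $\omega(b)<0$ for all
$b\ne a$, and with $\omega(a)>0$ so large that $F=f_\omega$ satisfies
$\deg_aF=\deg_af$. We claim that
\begin{equation}\label{E:invariant}
\sigma_\mu F=F\qquad\text{for a tuple $\mu$ of new indeterminates.}
\end{equation}
Indeed, $\sigma_\mu f$ is obtained by substituting $\xi+\mu$ for $\xi$ in the
coefficients of~$f$. So it contains no monomial of weight larger
than~$\omega(f)$. For an exponent $\nu\ne0$, the coefficient of $\mu^\nu$ in
$\sigma_\mu F$ is the component of multidegree $\deg F-\nu$ of the coefficient
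of $\mu^\nu$ in~$\sigma_\mu f$. It vanishes because
$\omega(\deg F-\nu)>\omega(f)$.

\medskip\noindent
\emph{(3) One step of the division.} We show that if $P\in R$ and
$v=g-Pf\ne0$, then $V=v_\omega$ is a left multiple of~$F$.

Put $v'=g-fP$. Since $f$ and $g$ commute, we have $fv=v'f$, and so
$FV=v'_\omega F$. By Lemma~\ref{L:fraction} we can write $F=eG$ and $V=wG$, the
letters of $e$ being adjacent to those of~$w$. We must show that $e$ is a
scalar. Suppose that it is not.

Degrees in $\mu$ add under multiplication, so \eqref{E:invariant} gives
$\sigma_\mu e=e$. If a character $\chi$ vanishes on~$a$, then $\chi(e)$ is the
constant term of $\sigma_\mu e$ for $\mu_b=\chi(b)$. Hence $\chi(e)=0$.

Next, the letters of $w$ form a clique not containing~$a$. If $a$ occurs in~$e$,
this holds because $a$ is simplicial. If $a$ does not occur in~$e$, then $e$ is
not a scalar multiple of a monomial, by the previous paragraph. Being
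homogeneous, it must involve two dependent letters. Their common neighbours form
a clique, since $\Gamma$ has no full $4$-cycle, and the simplicial letter $a$ is
not one of them.

Thus $w$ is a non-zero scalar multiple of a monomial not containing~$a$.
Proposition~\ref{P:rep} provides a representation in which $X(F)$ is invertible
and
$$\tr\bigl(X(V)X(F)^{-1}\bigr)=\tr\bigl(X(w)X(e)^{-1}\bigr)\ne0 .$$
By Lemma~\ref{L:trace}, the negative part of $\deg V-\deg F$ is zero. But this
negative part is $\deg e$, a contradiction.

\medskip\noindent
\emph{(4) The quotient as a series.} Put $v_0=g$. As long as $v_j\ne0$, use (3)
to write $(v_j)_\omega=w_jF$ with $w_j$ homogeneous, and put
$v_{j+1}=v_j-w_jf$. If some $v_j$ vanishes, we have finished. Otherwise the
weights $\omega(v_j)$ decrease strictly, so the $w_j$ have distinct
multidegrees, and $t=\sum_jw_j$ is an element of~$\Rhat$.

Since $\deg_aF=\deg_af$, induction gives $\deg_av_j\le\deg_ag$ for all~$j$. In
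particular $t$ has bounded degree in~$a$. The other letters have negative
weight, so only finitely many multidegrees have $a$-coordinate at most $\deg_ag$
and weight above a given bound. Hence $\omega(v_j)\to-\infty$, and any given
monomial is absent from $v_j$ for large~$j$. It follows that $g=tf$ in~$\Rhat$,
and so $p(t)=f$.

\medskip\noindent
\emph{(5) The series is a polynomial.} Every letter occurs in~$t$, because it
occurs in~$f$. Let $b$ be any letter in which $t$ has bounded degree, and let
$t_0,f_0,g_0$ be obtained from $t,f,g$ by setting $b=0$. Then $p(t_0)=f_0$ and
$g_0=t_0f_0$. If $f_0=0$, then $t_0$ is a scalar, since $k$ is algebraically
closed and $\Rhat$ is a domain. If $f_0\ne0$, the induction hypothesis for
$\Gamma\setminus\{b\}$ shows that $t_0\in R$. In both cases
Lemma~\ref{L:bounded} implies that $t$ has bounded degree in every letter
dependent on~$b$.

We start from the letter~$a$. As $\Gamma$ is non-split, we find that $t$ has
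bounded degree in all letters. Hence $t\in R$.
\end{proof}

\begin{rem}
We do not know whether Theorem~\ref{T:divide} holds for every graph. The smallest
undecided case is the $4$-cycle, whose algebra is
$k\pc{a,b}\otimes k\pc{c,d}$. There step~(3) would have to exclude fractions
$we^{-1}$ such as $(cd-dc)(ab-ba)^{-1}$. This one has trace zero in every
representation where it is defined, so Lemma~\ref{L:trace} does not detect it.
\end{rem}

\end{document}
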